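# Multiplicities of Pairs of Modules and Arbitrary Singularities

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X,0\subset\mathbb C^n,0$ be a reduced analytic germ of pure dimension $d$, and let $f\colon X,0\to\mathbb C,0$ be holomorphic. Write $B_r$ for the closed ball of radius $r$, and put
$$F(r,\eta)=X\cap B_r\cap f^{-1}(\eta).$$
Brasselet, Lê and Seade [2] proved that for a generic linear $f$, the Euler obstruction $\mathrm{Eu}_X(0)$ is the Euler characteristic of the Milnor fiber weighted by $\mathrm{Eu}_X$. For other functions, Brasselet, Massey, Parameswaran and Seade [3] introduced the *defect*
$$D_{f,X}(0)=\mathrm{Eu}_X(0)-\chi\big(F(\varepsilon,\eta),\mathrm{Eu}_X\big),\qquad 0<|\eta|\ll\varepsilon\ll1 .$$

Gaffney computed the defect from the pair of Jacobian modules $M=JM(X,f)$ and $N=JM(X)\oplus\mathcal O_X$. He assumes that the graph $\Gamma(df)$ meets the conormal variety $T^*(X)$ in an isolated point, and shows [8, 2.9 and 2.10] that
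$$(-1)^dD_{f,X}(0)=\Gamma(df)\cdot T^*(X)=e(M,N).$$
The defect exists for every $f$, but without this hypothesis the other two numbers do not.

In this paper we remove the hypothesis. We use the multiplicities
$$E(k)=e(M+\mathfrak m^kN,\,N),$$
which are always defined. The function $E$ extends naturally to all $k>0$. It is continuous and piecewise polynomial, with finitely many breakpoints $k_1<\dots<k_s$. Put $k_0=0$ and $k_{s+1}=\infty$, and let $P_i$ be the polynomial which gives $E$ between $k_i$ and $k_{i+1}$. Our main result, Theorem 2.7, says that *for every $X$ and $f$, every $k$ with $k_i<k<k_{i+1}$, and all small $\varepsilon$,*
$$\mathrm{Eu}_X(0)-\chi\big(F(\varepsilon,\varepsilon^{k+1}),\mathrm{Eu}_X\big)=(-1)^dP_i(-1).$$

The last interval gives $D_{f,X}(0)=(-1)^dP_s(-1)$. For an isolated singularity $P_s$ is the constant $e(M,N)$, and this is Gaffney's theorem. In general it gives
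$$(-1)^dD_{f,X}(0)\equiv e(M+\mathfrak m^kN,\,N)\pmod{k+1}$$
for every positive integer $k\ge k_s$. The other intervals describe how the Milnor fiber grows with the size of the ball, so they add information for isolated singularities as well.

Our first application is to holomorphic 1-forms, closed or not, and to collections of them, with no condition on their singularities. There $P_i(-1)$ is the Euler or Chern obstruction of a radial perturbation. The second application is to perverse sheaves and D-modules. The coefficients of our polynomials are the ranks in a complex which computes the vanishing cohomology at each scale. For individual Betti numbers this gives only inequalities. We show by examples that $E$ does not determine the Betti numbers, and that the breakpoints must be excluded from the main formula.

The closest earlier result is in [3, §6], where the defect of an arbitrary function is expressed through Massey's Lê–Vogel numbers [20], [21] in suitably generic coordinates. For smooth $X$ these are the Lê numbers [18], which Gaffney and Gassler [9] treat as Segre numbers. In that case our statement about the last interval is close to the Lê–Iomdine formulas of [18]. So for functions, what is new on the last interval is a formula by ordinary multiplicities of pairs, with no choice of coordinates. We know of no earlier formula of this kind for the other intervals, or for forms with non-isolated singularities.

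Isolated singularities are assumed in Zach's homological formula [28], and in the work on collections by Ebeling and Gusein-Zade [6] and by Gaffney and Grulha [10]. The Morse points in linear perturbations of non-isolated singularities of functions are counted by Maxim, Rodriguez and Wang [22] and by Tibăr [27].

Our method is to degenerate $T^*(X)+df$ to a weighted tangent cone, and to read both the multiplicity and the Euler characteristic from the equivariant class of that cone. It draws on several earlier ideas. Filtering a Milnor fiber by rates of vanishing goes back to Lê's carousel [15] and Teissier's polar quotients [26]. The specialization of conormal varieties is due to Sabbah [25] and Ginsburg [11]. Equivariant classes are used to compute Euler obstructions by Evens and Mirković [7]. Perturbation by the distance function is a familiar device for real singularities; see [5].

## 1. Background on multiplicities and weighted tangent cones

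We write $\langle v,w\rangle=\sum v_iw_i$, and denote the support of a cycle $C$ by $|C|$.

We follow Kleiman and Thorup [13] for the multiplicity of a pair. Let $M\subset N$ be submodules of a free $\mathcal O_X$-module, both of generic rank $e$. Then $M$ generates an ideal sheaf $\rho(M)$ on $\operatorname{Projan}\mathcal R(N)$, where $\mathcal R(N)$ is the Rees algebra. Its blowup has an exceptional divisor $D$ and tautological classes $l_M$, $l_N$. If $D$ lies over the origin, then
$$e(M,N)=\sum_{j=0}^{d+e-2}\int D\cdot l_M^{\,d+e-2-j}\,l_N^{\,j}.$$
If $\rho(M)$ vanishes at only one point, then $l_N$ is trivial on $D$. In that case $e(M,N)$ is the Samuel multiplicity of $\rho(M)$ at the point.

Let the torus $\mathbb T=(\mathbb C^*)^2$ act on $\mathbb C^n\times\mathbb C^m$, with coordinates $(w,v)$, by scaling the two factors. A *bicone* is an effective algebraic cycle $C$ of dimension $m$ whose components are $\mathbb T$-invariant. Let $c_j(C)$ be its intersection number with a product of generic affine subspaces, of codimension $j$ in $\mathbb C^n$ and $m-j$ in $\mathbb C^m$. Put
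$$P_C(x)=\sum_j c_j(C)\,x^j .$$
We use three standard facts about multidegrees ([23, Ch. 8], [14]).

- The class of $C$ in $H^*_{\mathbb T}(\mathbb C^n\times\mathbb C^m)=\mathbb Z[y_1,y_2]$ is $\sum_j c_j(C)\,y_1^{n-j}y_2^j$.
- If $C$ is the cycle of a bigraded algebra with Hilbert series $K(t_1,t_2)/\big((1-t_1)^n(1-t_2)^m\big)$, this class is the part of lowest degree of $K(1-y_1,1-y_2)$.
- The class of a nonempty invariant subvariety of any dimension is nonzero and has nonnegative coefficients.

Now let $Z$ be a reduced germ of pure dimension $m$ at the origin of $\mathbb C^n\times\mathbb C^m$, with coordinates $(z,\zeta)$ and ideal $I$. We allow $Z$ to be empty, in which case all its multiplicities are $0$. Let $\mathfrak a=(z)$ and $\mathfrak b=(\zeta)$, as ideals of $\mathcal O_{Z,0}$. For a positive rational number $k=a/b$ in lowest terms, put
$$E_Z(k)=b^{-m}\,e(\mathfrak a^a+\mathfrak b^b).$$

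Let $\mathcal Z_k$ be the closure of
$$\{(w,v,t): t\ne0,\ (t^bw,t^av)\in Z\},$$
and let $C_k$ be the divisor of $t$ on $\mathcal Z_k$. This is the weighted tangent cone of $Z$. It is the cycle of the initial ideal $I_k$ of $I$, when $z$ has weight $b$ and $\zeta$ has weight $a$. Suppose a real analytic arc in $Z$ has the form $z=z_0\theta^\ell+\cdots$, $\zeta=\zeta_0\theta^{k\ell}+\cdots$. Taking $t=\theta^{\ell/b}$, we see that
$$(z_0,\zeta_0)\in|C_k|.\tag{$*$}$$

**Proposition (1.1)** *There are rational numbers $0<k_1<\dots<k_s$ and bicones $C^0,\dots,C^s$, with polynomials $P_i=P_{C^i}$, which have the following properties. Here $k_0=0$, $k_{s+1}=\infty$, and $k$ is positive and rational.*

1. *If $k_i<k<k_{i+1}$, then $C_k=C^i$.*
2. *If $k_i\le k\le k_{i+1}$, then $E_Z(k)=P_i(k)$.*
3. *If $k_i=a/b$ in lowest terms, $1\le i\le s$, then $P_i-P_{i-1}=(a-bx)Q_i$, where $Q_i$ is nonzero and has nonnegative integer coefficients.*

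**Proof.** Every ideal of a formal power series ring has a universal standard basis. This is a finite subset whose initial forms generate the initial ideal for every choice of positive weights ([24]; see also [1]). We apply this to the completion of $I$, which has the same initial ideals as $I$. The bidegrees in $(z,\zeta)$ of the terms of a series span a Newton polygon with finitely many edges. So there is a finite set $\Sigma$ of rational numbers such that $I_k$ is bihomogeneous and constant on each interval of the complement of $\Sigma$.

Fix any $k=a/b$. Let $I_+$ and $I_-$ be the initial ideals for weights just above and just below $k$, and let $P_+$ and $P_-$ be the polynomials of their cycles. Just above $k$, the initial form of a series is the part of lowest degree in $\zeta$ of its initial form at $k$. Just below $k$, it is the part of highest degree. Hence $I_+$ and $I_-$ are the flat limits of $I_k$ under $(w,v)\mapsto(w,\lambda v)$, as $\lambda\to\infty$ and $\lambda\to0$ respectively. In particular, the three quotient rings have the same Hilbert series for the weights $(b,a)$.

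Substituting $(y^b,y^a)$ in the bigraded Hilbert series, we find that this common series is asymptotic to $a^{-m}P_\pm(k)(1-y)^{-m}$ as $y\to1$. Let $J_r\subset\mathcal O_{Z,0}$ be the ideal generated by the monomials of weight at least $r$. Its colength is therefore
$$a^{-m}P_\pm(k)\,r^m/m!+o(r^m).$$
We have $J_{ab(r+2)}\subset(\mathfrak a^a+\mathfrak b^b)^r\subset J_{abr}$. It follows that $E_Z(k)=P_+(k)=P_-(k)$.

Next we compare $P_+$ with $P_-$. A $\mathbb T$-invariant component of $C_k$ equals both of its limits. Let $V$ be a component which is not invariant, with limits $V_+$ and $V_-$. It is preserved by the kernel of the character $\gamma(\lambda_1,\lambda_2)=\lambda_2^b/\lambda_1^a$. Let $\mathcal V\subset\mathbb C^{n+m}\times\mathbb P^1$ be the closure of
$$\{(gp,\gamma(g)): g\in\mathbb T,\ p\in V\}.$$
Its fibers over $\infty$ and $0$ are $V_+$ and $V_-$. In $H^2_{\mathbb T}(\mathbb P^1)$ we have $[\infty]-[0]=ay_1-by_2$. Multiplying by $[\mathcal V]$ and pushing forward to $\mathbb C^{n+m}$ gives
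$$[V_+]-[V_-]=(ay_1-by_2)\,\mathrm{pr}_*[\mathcal V].$$
The closure of $\mathbb TV$ has dimension $m+1$, so $\mathrm{pr}_*[\mathcal V]$ is a positive multiple of its class. Thus $P_+-P_-=(a-bx)Q$, where $Q$ has nonnegative integer coefficients and is zero exactly when $C_k$ is a bicone.

To finish, let $k_1,\dots,k_s$ be the points of $\Sigma$ at which $C_k$ is not a bicone. ∎

So $E_Z$ extends to a continuous function of real $k>0$. By (3), the $k_i$ are exactly the points where its polynomial changes. We call them the *breakpoints*.

The polynomial $P_i$ also has a meaning outside its own interval. Let $h\colon B_r\to\mathbb C^m$ be continuous, and suppose that its graph misses an analytic $m$-cycle $C$ over $\partial B_r$. The cycle has a class in $H^{2n}$ with supports in $|C|$. Pulling this class back by $w\mapsto(w,h(w))$ gives an element of $H^{2n}(B_r,\partial B_r)=\mathbb Z$. This is the intersection number $\Gamma(h)\cdot C$ over $B_r$.

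**Proposition (1.2)** *Let $C$ be a bicone and $j$ an integer. Suppose $h(\lambda w)=\lambda^jh(w)$ whenever $|\lambda|=1$, and suppose the graph of $h$ misses $|C|$ over $\partial B_1$. Then $\Gamma(h)\cdot C=P_C(j)$ over $B_1$.*

**Proof.** Let the circle act with weight $1$ on $w$ and weight $j$ on $v$. Then $w\mapsto(w,h(w))$ is equivariant, so the equivariant class of $C$ pulls back to $H^{2n}_{S^1}(B_1,\partial B_1)$. This group is generated by the Thom class. Forgetting the action shows that the pullback is $\Gamma(h)\cdot C$ times the Thom class.

Now restrict to $H^*_{S^1}(B_1)=\mathbb Z[y]$. The Thom class becomes $y^n$. The class of $C$ becomes $\sum_i c_i(C)\,y^{n-i}(jy)^i=P_C(j)\,y^n$. ∎

The next lemma supplies maps to which this applies.

**Lemma (1.3)** *Let $C$ be an algebraic $m$-cycle in $\mathbb C^n\times\mathbb C^m$. Let $\mathcal H$ be a finite dimensional complex vector space of maps $\mathbb C^n\to\mathbb C^m$ which are polynomial in $w$ and $\bar w$. Suppose that evaluation at each $w\ne0$ maps $\mathcal H$ onto $\mathbb C^m$. Suppose also that for each $h\in\mathcal H$, the set $\{w:(w,h(w))\in|C|\}$ is $\mathbb C^*$-invariant. Then for $h$ outside a semialgebraic set of real codimension at least $2$, the graph of $h$ misses $|C|$ over $w\neq0$.*

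**Proof.** Consider the pairs $(h,w)$ with $w\ne0$ and $(w,h(w))\in|C|$. They map to $|C|$, and the nonempty fibers are affine subspaces of complex codimension $m$ in $\mathcal H$. So the set of pairs has real dimension at most $\dim_{\mathbb R}\mathcal H$. Its nonempty fibers over $\mathcal H$ have real dimension at least $2$. ∎

If $C$ is a bicone, the lemma applies to the constant maps and to the antilinear maps $w\mapsto A\bar w$. We now transfer these two cases back to $Z$.

**Theorem (1.4)** *Let $h$ be constant or antilinear, and put $j=0$ or $j=-1$ accordingly. Suppose its graph misses $|C^i|$ over $w\ne0$. Let $k_i<k'\le k''<k_{i+1}$, where we allow $k''=\infty$ if $i=s$. Then for all small $\varepsilon$ and all $\delta>0$ with $\varepsilon^{k''}\le\delta\le\varepsilon^{k'}$, the graph of $z\mapsto\delta h(z/\varepsilon)$ misses $Z$ over $\partial B_\varepsilon$. Its intersection number with $Z$ over $B_\varepsilon$ is $P_i(j)$.*

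**Proof.** By enlarging the interval, we may assume that its finite endpoints are rational. If the first claim fails, curve selection gives an arc $z=z_0\theta^\ell+\cdots$, $\delta=\delta_0\theta^{\kappa\ell}+\cdots$, with $z_0\ne0$, $\delta_0>0$ and $k'\le\kappa\le k''$, along which $(z,\delta h(z/|z|))\in Z$. By $(*)$, the point $(z_0,\delta_0h(z_0/|z_0|))$ lies in $|C^i|$. Since $C^i$ is a bicone, this contradicts the hypothesis on $h$.

By homotopy invariance, the intersection number is now independent of $(\varepsilon,\delta)$. Write $k'=a/b$, and take $\varepsilon=t^b$ and $\delta=t^a$. The number becomes the intersection number over $B_1$ of $\Gamma(h)$ with the fiber of $\mathcal Z_{k'}$ over $t$. For small $t$ this equals $\Gamma(h)\cdot C^i$, by conservation of number. Proposition 1.2 completes the proof. ∎

## 2. Arbitrary singularities and the defect

Let $G=(G_1,\dots,G_p)$ generate the ideal of $X$, and let $\omega=\sum\omega_i\,dz_i$ be a holomorphic 1-form on $\mathbb C^n,0$. The module $JM(X)\subset\mathcal O_X^p$ is generated by the vectors $\partial G/\partial z_i$. The module $M=JM(X,\omega)\subset\mathcal O_X^{p+1}$ is generated by the vectors $(\partial G/\partial z_i,\omega_i)$. We put $N=JM(X)\oplus\mathcal O_X$. For a function $f$, extended to $\mathbb C^n$, we put $JM(X,f)=JM(X,df)$.

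Let $T^*(X)\subset X\times\mathbb C^n$ be the closure of the conormal bundle of the smooth part of $X$. Recall that the form $\langle\xi,dz\rangle$ vanishes along every real or complex analytic arc $(z,\xi)$ in $T^*(X)$. We will apply Section 1, with $m=n$, to the germ at the origin of
$$Z=\{(z,\xi+\omega(z)):(z,\xi)\in T^*(X)\}.$$
As in [8], we say that $\omega$ has an isolated singularity if $\Gamma(\omega)$ misses $T^*(X)$ over a punctured neighborhood of $0$. This is the same as asking that $\mathfrak b$ have finite colength.

We first identify $E_Z$ with a multiplicity of pairs. We then show that for $\omega=df$ the bicones $C^i$ are characteristic cycles. Finally we compute the corresponding constructible functions at the origin.

**Lemma (2.1)** *For every integer $k\ge1$ we have $e(M+\mathfrak m^kN,N)=E_Z(k)$. The polynomials $P_i$ have degree at most $d$. If $\omega$ has an isolated singularity, then $P_s$ is the constant $\Gamma(\omega)\cdot T^*(X)=e(M,N)$.*

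**Proof.** We have $\mathcal R(N)=\mathcal R(JM(X))[T]$, where $T$ corresponds to $(0,1)$. The analytic spectrum of $\mathcal R(JM(X))$ is $T^*(X)$, with $\xi_i$ corresponding to $\partial G/\partial z_i$. The generators of $M$ are the elements $\xi_i+\omega_iT$. They have no common zero on $\operatorname{Projan}\mathcal R(N)$ where $T=0$.

On the chart $T\ne0$ put $\zeta=\xi+\omega$. This identifies the chart with $Z$, the ideal $\rho(M)$ with $\mathfrak b$, and the ideal $\rho(M+\mathfrak m^kN)$ with $\mathfrak b+\mathfrak a^k$. The last ideal vanishes only at the origin, which proves the first claim.

Each $|C^i|$ projects into the tangent cone of $X$, so $c_j(C^i)=0$ for $j>d$.

If $\mathfrak b$ has finite colength, it contains $\mathfrak a^k$ for large $k$. Then $P_s=e(\mathfrak b)=e(M,N)$. Since $\mathfrak b$ is generated by the $n$ equations of the graph, $e(\mathfrak b)$ is also the intersection number. ∎

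For the rest of this section $\omega=df$, and we write $E$ for $E_Z$. At an integer $k$, the number $E(k)$ is the least value of Gaffney's invariant on the $k$-jet of $f$.

**Proposition (2.2)** *For every integer $k\ge1$, $E(k)$ is the minimum of $\Gamma(df+dg)\cdot T^*(X)$ over those $g\in\mathfrak m^{k+1}$ for which $f+g$ has an isolated singularity. A generic form of degree $k+1$ attains the minimum.*

**Proof.** The intersection number is the multiplicity of the ideal $\mathfrak c=(\zeta+dg)$ of $\mathcal O_{Z,0}$. Since $\mathfrak c\subset\mathfrak b+\mathfrak a^k$, it is at least $E(k)$.

Now apply Lemma 1.3 to $C_k$ and the differentials of the forms of degree $k+1$. For generic $g$, the initial forms $v+dg(w)$ have no common zero on $C_k$ other than the origin. So for large $r$ we have $J_r=\mathfrak cJ_{r-k}+J_{r+1}$, where $J_r$ is the filtration with weights $(1,k)$. By Krull's intersection theorem, $J_r=\mathfrak cJ_{r-k}$. Hence $J_{r_0+kl}\subset\mathfrak c^l\subset J_{kl}$ for some $r_0$ and all $l$. Thus $\mathfrak c$ has finite colength and $e(\mathfrak c)=E(k)$. ∎

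The next lemma is the place where we use that $\omega$ is exact.

**Lemma (2.3)** *Let $k=a/b$. The function $u=f(t^bw)/t^{a+b}$ is holomorphic on the normalization of $\mathcal Z_k$. Where $t=0$, it equals $\langle v,w\rangle/(k+1)$.*

**Proof.** Take a holomorphic arc $(w,v,t)(\theta)$ in $\mathcal Z_k$ with $t(0)=0$ and $t\not\equiv0$. Put $z=t^bw$ and $\zeta=t^av$. Since $\zeta-df$ is conormal to $X$,
$$(f\circ z)'=\langle\zeta,z'\rangle=t^{a+b-1}t'\Big(b\langle v,w\rangle+\frac t{t'}\langle v,w'\rangle\Big).$$
As $t/t'\to0$, l'Hôpital's rule shows that $u$ tends to the value of $b\langle v,w\rangle/(a+b)$ at $\theta=0$. So the meromorphic function $u$ has no polar divisor on the normalization, and is holomorphic there. Every point with $t=0$ lies on such an arc, which gives the value of $u$. ∎

For a compact subanalytic set $A$ and a constructible function $\alpha$, put
$$\chi(A,\alpha)=\sum_l l\,\chi_c\big(A\cap\alpha^{-1}(l)\big).$$
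On Milnor fibers this agrees with the weighted Euler characteristic of [3].

Fix $k=a/b$. For $t\ne0$ let
$$Y_t=\{(w,u)\in\mathbb C^n\times\mathbb C:\ t^bw\in X,\ f(t^bw)=t^{a+b}u\}.$$
This is a rescaled graph of $f$, so it is isomorphic to $X$. The nearby Euler characteristic of $\mathrm{Eu}_{Y_t}$ is the function
$$\beta(w,u)=\chi\Big(\{z\in X:\ |z-t^bw|\le\delta t^b,\ |f(z)-t^{a+b}u|\le\delta t^{a+b}\},\ \mathrm{Eu}_X\Big),$$
where $0<t\ll\delta\ll1$.

We use Sabbah's specialization theorem ([25]; see also [11]). Form the closure of the union of the sets $T^*(Y_t)\times\{t\}$, $t\ne0$. The theorem says that the divisor of $t$ on this closure has the form $\sum m_VT^*(V)$, and that
$$\beta=\sum_V(-1)^{d-\dim V}m_V\,\mathrm{Eu}_V .$$

**Proposition (2.4)** *Let $k$ be rational, with $k_i<k<k_{i+1}$. Then $\langle v,w\rangle=0$ on $|C^i|$, and $C^i=\sum m_WT^*(W)$ for some irreducible cones $W\subset\mathbb C^n$. The function $\beta(w,u)$ is independent of $u$ for $u\neq0$, and*
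$$\beta(w,0)-\beta(w,1)=\sum_W(-1)^{d-\dim W}m_W\,\mathrm{Eu}_W(w).$$
*In particular, $\beta(0,0)-\beta(0,1)=(-1)^dP_i(-1)$.*

**Proof.** Write covectors on $\mathbb C^n\times\mathbb C$ as $\langle v,dw\rangle+\tau\,du$. The covector $(v,-1)$ lies in $T^*(Y_t)$ at a point $(w,u)$ of $Y_t$ if and only if $(t^bw,t^av)\in Z$. So the slice $\tau=-1$ of the family of conormal varieties is the closure of the graph of $u$ over $\mathcal Z_k$.

By Lemma 2.3 this closure is finite and bimeromorphic over $\mathcal Z_k$. Hence its divisor of $t$ pushes forward to $C_k=C^i$. It follows that the slice $\tau=-1$ of $\sum m_VT^*(V)$ is the graph of $u=\langle v,w\rangle/(k+1)$ over $C^i$, with the same multiplicities.

Let $(w,u,v)$ be a point of this slice. Since $C^i$ is a bicone, the curve $\lambda\mapsto(w,\lambda u,\lambda v)$ also lies in the slice. The form $\langle v,dw\rangle-du$ must vanish along this curve, so $u=0$. This proves that $\langle v,w\rangle=0$ on $|C^i|$.

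It also shows that if $T^*(V)$ is not contained in $\{\tau=0\}$, then $V=W\times\{0\}$ for some $W$. The slice of $T^*(V)$ is then $T^*(W)$. Hence $C^i=\sum m_WT^*(W)$, and each $W$ is a cone.

If instead $T^*(V)\subset\{\tau=0\}$, then $\partial/\partial u$ is tangent to $V$. So $V$ is a product with the $u$-axis, and $\mathrm{Eu}_V$ is independent of $u$. Sabbah's formula now gives the claims about $\beta(w,u)$.

Finally, let $W$ be an irreducible cone. The points of $W$ with a conormal in a generic affine $j$-plane sweep out its generic polar variety of dimension $j$. This polar variety is a cone, so its degree $c_j(T^*(W))$ is its multiplicity at $0$. (For $W=\{0\}$ we have $c_0=1$.) By Lê and Teissier [16], the Euler obstruction is the alternating sum of the polar multiplicities. That is,
$$\mathrm{Eu}_W(0)=(-1)^{\dim W}P_{T^*(W)}(-1).$$
Summing over $W$ gives the last claim. ∎

The functions $\mathrm{Eu}_W$ are linearly independent. So the Euler characteristics $\beta$ determine the cycle $C^i$, and with it every coefficient of $P_i$.

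To identify $\beta(0,1)$, we need to know where the fibers of $f$ can be tangent to spheres. For $0<k'\le k''\le\infty$ and small $r_0$, put
$$R=\{(r,\eta):\ 0<r<r_0,\ \eta\ne0,\ r^{k''+1}\le|\eta|\le r^{k'+1}\}.$$

**Lemma (2.5)** *Suppose $[k',k'']$ contains no breakpoint, and $r_0$ is small enough. If $z\in X$ and $(|z|,f(z))\in R$, then no covector $\lambda_0\,df(z)+\lambda_1\bar z$ with $(\lambda_0,\lambda_1)\ne(0,0)$ lies in $T^*(X)$ at $z$.*

**Proof.** We may assume that the finite endpoints are rational. If the claim fails, curve selection gives a real analytic arc $(z,\lambda_0,\lambda_1)(\theta)$ of counterexamples. We may take $|\lambda_0|^2+|\lambda_1|^2=1$ and $z=z_0\theta^\ell+\cdots$, with $z_0\ne0$ and $\ell>0$. The order of $f\circ z$ is $(\kappa+1)\ell$ for some rational $\kappa\in[k',k'']$. Pairing with $z'$ gives
$$\lambda_0\,(f\circ z)'+\lambda_1\langle\bar z,z'\rangle=0 .$$
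The order of $\langle\bar z,z'\rangle$ is $2\ell-1$. So neither $\lambda_0$ nor $\lambda_1$ is identically zero, and $\lambda_1/\lambda_0$ has order $(\kappa-1)\ell$.

Put $\zeta=-(\lambda_1/\lambda_0)\bar z$. Then $(z,\zeta)\in Z$, and $\zeta=c\bar z_0\theta^{\kappa\ell}+\cdots$ with $c\ne0$. By $(*)$ we get $(z_0,c\bar z_0)\in|C_\kappa|$. But $\langle c\bar z_0,z_0\rangle\ne0$, which contradicts Proposition 2.4. ∎

Fix a Whitney stratification $\{S_\alpha\}$ of $X$ with connected strata, and put $X_\alpha=\overline{S_\alpha}$. The restriction of $f$ to each $X_\alpha$ has its own breakpoints and polynomials. For a point stratum there are no breakpoints, and the polynomial is $1$.

**Lemma (2.6)** *Let $r_0$ be small enough.*

1. *Suppose $[k',k'']$ contains no breakpoint of any $X_\alpha$. Then the sets $F(r,\eta)$ form a locally trivial stratified family over $R$. If $r<r'$ and both $(r,\eta)$ and $(r',\eta)$ lie in $R$, then $F(r',\eta)$ is obtained from $F(r,\eta)$ by adding a stratified collar.*
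2. *Suppose only that $[k',k'']$ contains no breakpoint of $X$. Then for fixed $\eta$, the number $\chi(F(r,\eta),\mathrm{Eu}_X)$ is the same for all $r$ with $(r,\eta)\in R$.*

**Proof.** We enlarge the interval slightly, so that $R$ lies in an open region with the same properties. Consider the map $g=(|z|^2,f)$, which is proper over $|z|^2<r_0^2$.

In case (1), Lemma 2.5 applied to each $X_\alpha$ shows that $g$ is a submersion on every stratum over this region. Near $0$, the function $f$ is a submersion on every stratum away from $f^{-1}(0)$. Both claims follow from Thom's first isotopy lemma.

In case (2) we use the direct image theorem for characteristic cycles [12, §§9.4, 9.7]. The characteristic cycle of $\mathrm{Eu}_X$ is supported on $T^*(X)$. So that of $g_*\mathrm{Eu}_X$ is supported on the covectors whose pullback lies in $T^*(X)$ at some point of the fiber. By Lemma 2.5, over our region only the zero covector does so. Hence $g_*\mathrm{Eu}_X$ is locally constant there.

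The difference $\chi(F(r',\eta),\mathrm{Eu}_X)-\chi(F(r,\eta),\mathrm{Eu}_X)$ is the Euler integral of $g_*\mathrm{Eu}_X$ over $(r^2,r'^2]\times\{\eta\}$. It vanishes because a half-open interval has $\chi_c=0$. ∎

We can now prove the main theorem.

**Theorem (2.7)** *Let $X,0$ be reduced of pure dimension $d$, and let $f\colon X,0\to\mathbb C,0$ be any holomorphic germ. Put $M=JM(X,f)$ and $N=JM(X)\oplus\mathcal O_X$. Let $k_1<\dots<k_s$ be the breakpoints, and $P_0,\dots,P_s$ the polynomials, of the function $E(k)=e(M+\mathfrak m^kN,N)$.*

1. *For every real $k$ with $k_i<k<k_{i+1}$, and all sufficiently small $\varepsilon>0$,*
$$\mathrm{Eu}_X(0)-\chi\big(X\cap B_\varepsilon\cap f^{-1}(\varepsilon^{k+1}),\ \mathrm{Eu}_X\big)=(-1)^dP_i(-1).$$
2. *The defect is $D_{f,X}(0)=(-1)^dP_s(-1)$.*
3. *If $f$ has an isolated singularity, then $P_s$ is the constant $\Gamma(df)\cdot T^*(X)=e(M,N)$.*

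**Proof.** Keep $\eta=\varepsilon^{k+1}$ fixed and vary the radius. By Lemma 2.6(2), the left side of (1) does not change when $k$ moves within its interval. So we may assume that $k=a/b$ is rational and is not a breakpoint of any $X_\alpha$. By Proposition 2.4, it is enough to show that
$$\beta(0,0)=\mathrm{Eu}_X(0)\qquad\text{and}\qquad\beta(0,1)=\chi\big(F(\varepsilon,\varepsilon^{k+1}),\mathrm{Eu}_X\big).$$

The set which defines $\beta(0,0)$ is $X\cap\{\varphi\le t\}$, where
$$\varphi=\max\big((|z|/\delta)^{1/b},\ (|f|/\delta)^{1/(a+b)}\big).$$
The function $\varphi$ is continuous and subanalytic, and vanishes only at $0$. By Hardt's triviality theorem it is trivial over $(0,t]$ on each stratum, for small $t$. Since $\chi_c((0,t])=0$, only the origin contributes, and $\beta(0,0)=\mathrm{Eu}_X(0)$.

The set which defines $\beta(0,1)$ is the union of the fibers $F(\delta t^b,\eta)$ over the closed disc $|\eta-t^{a+b}|\le\delta t^{a+b}$. Choose $k'<k<k''$ as in Lemma 2.6(1). For $t\ll\delta$, all the pairs $(\delta t^b,\eta)$ lie in $R$, and so does $(\varepsilon,\varepsilon^{k+1})$. The set $R$ is connected, so all these fibers have the same weighted Euler characteristic. As the disc has Euler characteristic $1$, this proves (1).

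For (2), take $k'$ larger than every breakpoint of every $X_\alpha$, and take $k''=\infty$. By Lemma 2.6(1), the set $F(\varepsilon,\varepsilon^{k+1})$ is stratified homeomorphic to the Milnor fiber for $k>k'$. So (2) follows from (1). Part (3) is contained in Lemma 2.1. ∎

As in the isolated case, one multiplicity is enough to find the defect.

**Corollary (2.8)** *For every positive integer $k\ge k_s$,*
$$(-1)^dD_{f,X}(0)\equiv e(M+\mathfrak m^kN,N)\pmod{k+1}.$$
*The number $k_s$ is at most the largest coefficient of $P_s$. If $X$ and $f$ are algebraic and $Z$ has degree $\Delta$, then the congruence for any one $k\ge2(d+1)\Delta$ determines the defect.*

**Proof.** Since $P_s$ has integer coefficients, $P_s(k)\equiv P_s(-1)$ modulo $k+1$.

Suppose $s\ge1$ and $k_s=a/b$. Let $x^j$ be the lowest power which occurs in $Q_s$. By Proposition 1.1(3), the coefficient of $x^j$ in $P_s$ is at least $a$, and $a\ge k_s$.

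In the algebraic case, the fibers of $\mathcal Z_k$ over $t\neq0$ have degree $\Delta$. Conservation of number and Bézout's inequality give $c_j(C^s)\le\Delta$. Hence $k_s\le\Delta$ and $|D_{f,X}(0)|\le(d+1)\Delta$. ∎

Gaffney's second formula, which compares $f$ with a generic linear form $L$, extends as well. Let $H=H_{d-1}(X)$ be the module of elements of $\mathcal O_X^p$ which are integral over $JM(X)$ away from $0$. The module $JM(X,L)$ is a reduction of $N$. So additivity of multiplicities gives, as in [8, 2.5],
$$E(k)=e(M+\mathfrak m^kN,\,H\oplus\mathcal O_X)-e(JM(X,L),\,H\oplus\mathcal O_X)$$
for every integer $k\ge1$. The second term depends on neither $f$ nor $k$.

## 3. Further applications and examples

We begin with 1-forms, in the setting of Ebeling and Gusein-Zade [6]. Fix a partition $d=d_1+\dots+d_q$. A *collection* $\omega$ consists of $q$ lists of 1-forms, where the $l$-th list has length $d-d_l+1$. We regard it as a map $\mathbb C^n\to\mathbb C^m$, with $m=n\sum_l(d-d_l+1)$.

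Consider the pairs consisting of a smooth point $z$ of $X$ and a collection of covectors, each of whose lists is linearly dependent on $T_zX$. Let $\mathcal D\subset X\times\mathbb C^m$ be the closure of the set of these pairs. It has pure dimension $m$. If the graph of a continuous collection $\sigma$ misses $\mathcal D$ over $\partial B_\varepsilon$, put
$$\mathrm{Ch}(\sigma,B_\varepsilon)=\Gamma(\sigma)\cdot\mathcal D .$$
For a collection with an isolated special point and small $\varepsilon$, this is the local Chern obstruction [6, §2]. For $q=1$ we have $\mathcal D=T^*(X)$, and it is the Euler obstruction of a 1-form.

Let $\omega$ be any holomorphic collection, and let $k_i$ and $P_i$ be the breakpoints and polynomials of $Z=\mathcal D+\omega$. For a single form, Lemma 2.1 shows that these are the breakpoints and polynomials of $e(JM(X,\omega)+\mathfrak m^kN,N)$.

**Theorem (3.1)** *Let $L$ be a generic constant collection, and let $A\colon\mathbb C^n\to\mathbb C^m$ be a generic linear map. For $k_i<k<k_{i+1}$ and all small $\varepsilon$,*
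$$\mathrm{Ch}(\omega+\varepsilon^kL,\,B_\varepsilon)=P_i(0),\qquad \mathrm{Ch}(\omega+\varepsilon^{k-1}A\bar z,\,B_\varepsilon)=P_i(-1).$$
*For $0<\delta\ll\varepsilon\ll1$,*
$$\mathrm{Ch}(\omega+\delta L,\,B_\varepsilon)=P_s(0),\qquad \mathrm{Ch}(\omega+\delta A\bar z,\,B_\varepsilon)=P_s(-1).$$
*If $\omega$ has an isolated special point, both of the last two numbers equal its local Chern obstruction.*

**Proof.** The biholomorphism $(z,\zeta)\mapsto(z,\omega(z)-\zeta)$ carries $Z$ to $\mathcal D$. It carries the graph of $\delta h(z/\varepsilon)$ to that of $\omega-\delta h(z/\varepsilon)$. Now apply Lemma 1.3 and Theorem 1.4 with $h=-L$ and with $h=-A\bar w$. The last assertion follows from homotopy invariance. ∎

For $\omega=df$ we may take $A$ to be the identity, since $\langle v,w\rangle=0$ on $|C^i|$. So $(-1)^dD_{f,X}(0)$ is always the Euler obstruction of the form $df+\delta\,\partial|z|^2$ on $B_\varepsilon$. For isolated singularities, the count of critical points of $f+\delta L$ agrees with this number. In general the two are the values of the same polynomial at $0$ and at $-1$.

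For forms which are not closed, the genericity of $A$ is needed. Take $\omega=z_1\,dz_2$ on $\mathbb C^2$. Then $E(k)=k$ for $k\ge1$, so $P_s(-1)=-1$. But $\omega+\delta\,\partial|z|^2$ has components $(\delta\bar z_1,\ z_1+\delta\bar z_2)$, and its index is $+1$.

We turn next to cohomology, with complex coefficients. Let $\mathcal F$ be a perverse sheaf which is constructible with respect to $\{S_\alpha\}$, and put $d_\alpha=\dim S_\alpha$. Write its characteristic cycle as $\sum n_\alpha T^*(X_\alpha)$. Its stalkwise Euler characteristic is then $\sum(-1)^{d_\alpha}n_\alpha\mathrm{Eu}_{X_\alpha}$.

Let $k>0$ be a number which is not a breakpoint of $f$ on any $X_\alpha$. Let $P^\alpha=\sum_jc_j^\alpha x^j$ be the polynomial of $f$ on $X_\alpha$ for the interval containing $k$.

**Theorem (3.2)** *Put $c_j=\sum_\alpha n_\alpha c^\alpha_j$. For small $\varepsilon$ there is a complex*
$$0\to\mathbb C^{c_d}\to\dots\to\mathbb C^{c_1}\to\mathbb C^{c_0}\to0,$$
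*with $\mathbb C^{c_j}$ in degree $-j$, whose cohomology is $H^*(X\cap B_\varepsilon,\,F(\varepsilon,\varepsilon^{k+1});\,\mathcal F)$.*

**Proof.** By Lemma 2.6(1) we may assume that $k=a/b$ is rational. Pull $\mathcal F$ back to the family of the $Y_t$, $t\ne0$, which is isomorphic to $X\times\mathbb C^*$. Let $\mathcal G$ be its complex of nearby cycles along $t$, a complex on $\mathbb C^n\times\mathbb C$. Define $\Phi$ on $\mathbb C^n$ by the triangle
$$\Phi\to\mathcal G|_{u=0}\to\psi_u\mathcal G\to\Phi[1].$$
Both $\mathcal G$ and $\Phi$ are perverse [12, §10.3]. Proposition 2.4, applied to each $X_\alpha$, shows that the characteristic cycle of $\Phi$ is $\sum n_\alpha C_k^\alpha$. Here $C^\alpha_k$ is the weighted tangent cone belonging to $X_\alpha$.

We use the following theorem of Massey ([17]; see also [21]). The stalk cohomology of a perverse sheaf with characteristic cycle $\sum m_WT^*(W)$ is computed by a complex of vector spaces. The rank of this complex in degree $-j$ is $\sum m_W\mu_j(W)$, where $\mu_j(W)$ is the multiplicity at the point of the generic $j$-dimensional polar variety of $W$. For $\Phi$ at the origin these ranks are the $c_j$, by the end of the proof of Proposition 2.4.

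It remains to compute the stalk of $\Phi$ at the origin. For $0<\delta'\ll\delta\ll1$ its cohomology is $H^*(K_0,K_1;\mathcal G)$, where
$$K_0=\{|w|\le\delta,\ |u|\le\delta'\},\qquad K_1=\{|w|\le\delta,\ u=\delta'\}.$$
By the definition of nearby cycles and Hardt triviality, we compute this by thickening both sets by $\sigma$ and intersecting with $Y_t$, where $0<t\ll\sigma\ll\delta'$. In $X$, the two resulting sets are
$$A_0=\{|z|\le(\delta+\sigma)t^b,\ |f|\le(\delta'+\sigma)t^{a+b}\},$$
$$A_1=\{|z|\le(\delta+\sigma)t^b,\ |f-\delta't^{a+b}|\le\sigma t^{a+b}\}.$$

Put $r=(\delta+\sigma)t^b$ and $\eta=\delta't^{a+b}$. Each of $A_0$ and $X\cap B_r$ is a small sublevel set of a continuous subanalytic function which vanishes only at $0$. So restriction identifies the cohomology of each with that of $\mathcal F_0$. By Lemma 2.6(1), restriction from $A_1$ to $F(r,\eta)$ is also an isomorphism. The stalk cohomology is therefore $H^*(X\cap B_r,F(r,\eta);\mathcal F)$. The same lemma lets us move $(r,\eta)$ to $(\varepsilon,\varepsilon^{k+1})$. ∎

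The de Rham complex of a holonomic D-module is perverse, and has the same characteristic cycle as the module. So Theorem 3.2 extends [8, 3.2] to arbitrary $f$. For the Milnor fiber itself, complexes of this kind were obtained by Massey with Lê–Vogel numbers as ranks [20], [21].

Let $L_\alpha$ be the complex link of $S_\alpha$, and let $b^i$ denote the $i$-th Betti number.

**Corollary (3.3)** *With $k$ as above and $\varepsilon$ small,*
$$b^i\big(X\cap B_\varepsilon,\,F(\varepsilon,\varepsilon^{k+1})\big)\le\sum_{\alpha}\sum_{j}c_j^\alpha\ b^{\,i+j-d_\alpha}\big(\mathrm{cone}(L_\alpha),L_\alpha\big).$$
*Equality holds if every $P^\alpha$ is constant.*

**Proof.** Taking normal Morse data along $S_\alpha$, shifted by $d_\alpha$, is exact for the perverse t-structure. Hence the coefficient of $T^*(X_\alpha)$ in the characteristic cycle of ${}^pH^l(\mathbb C_X)$ is $b^{\,l-d_\alpha}(\mathrm{cone}(L_\alpha),L_\alpha)$. Write $F=F(\varepsilon,\varepsilon^{k+1})$, and apply Theorem 3.2 to the terms of the spectral sequence
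$$H^{-j}\big(X\cap B_\varepsilon,F;{}^pH^l(\mathbb C_X)\big)\ \Longrightarrow\ H^{l-j}(X\cap B_\varepsilon,F;\mathbb C).$$
This gives the inequality. If every $P^\alpha$ is constant, only $j=0$ occurs, and the spectral sequence degenerates. ∎

For a stratified isolated critical point and large $k$, this is the complex coefficient form of Massey's theorem [19], as restated in [8, 3.3].

We end with three examples. The first illustrates Theorem 2.7, and the other two show its limits.

**Example (3.4)** Let $X$ be the cone $z_1z_2=z_3^2$, for which $\mathrm{Eu}_X(0)=0$. Near the covector $-dz_1$ at the origin, $T^*(X)$ is smooth. It has coordinates $(y,p,\lambda)$, with
$$z=(p^2y,\ y,\ py),\qquad \xi=-\lambda\,(1,\ p^2,\ -2p).$$
In these coordinates $\mathfrak a=(y)$.

For $f=z_1$ we get $\mathfrak b=(1-\lambda,p)$. The singularity is not isolated, and $e(M,N)$ is undefined. We have $E(k)=k$, so the defect is $-1$. This agrees with the fact that the Milnor fiber is a disc.

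For $f=z_1+z_2^{\nu}$ with $\nu\ge2$, we get $\mathfrak b=(1-\lambda,p,y^{\nu-1})$. Then $E(k)=\min(k,\nu-1)$. So $F(\varepsilon,\varepsilon^{k+1})$ has Euler characteristic $1$ for $k<\nu-1$, and $1-\nu$ for $k>\nu-1$. The multiplicity $e(M,N)=\nu-1$ gives only the second value.

**Example (3.5)** Theorem 2.7(1) can fail at a breakpoint, even when the two adjacent polynomials agree at $-1$. Take $f=2z_1^2+\tfrac12z_2^2$ on $\mathbb C^2$. Then $E(k)=\min(k,1)^2$, and $P_0(-1)=P_1(-1)=1$.

On the conic $f=1$, the function $|z|^2$ has two minima, with value $1/2$. Its only other critical value is $2$. So $F(\varepsilon,\varepsilon^2)$ consists of two discs, and at $k=1$ the left side of the formula is $-1$.

**Example (3.6)** The function $E$ does not determine the Betti numbers of the Milnor fiber. Let $f$ be a form of degree $6$ on $\mathbb C^3$ which defines a plane curve with six ordinary cusps and no other singularities. Then $Z$ is the graph of $df$, which is weighted homogeneous. Its only breakpoint is $5$, and $P_0=x^3$.

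The bicone $C^1$ lies over the critical set of $f$, so $P_1$ has degree at most $1$. Continuity gives $P_1(5)=125$. The curve has Euler characteristic $-6$, so the Milnor fiber has Euler characteristic $6\cdot9=54$. By Theorem 2.7, $P_1(-1)=53$. Thus $P_1=12x+65$ for every such $f$.

By Zariski's examples (see [4, Ch. 6]), the six cusps may or may not lie on a conic. The first Betti number of the Milnor fiber is $2$ in the first case and $0$ in the second. So for non-isolated singularities, the inequalities of Corollary 3.3 cannot be replaced by a formula in terms of $E$.

## References

[1] R. Bahloul and N. Takayama, *Local Gröbner fans*, C. R. Math. Acad. Sci. Paris **344** (2007), 147–152.

[2] J.-P. Brasselet, Lê D. T. and J. Seade, *Euler obstruction and indices of vector fields*, Topology **39** (2000), 1193–1208.

[3] J.-P. Brasselet, D. Massey, A. J. Parameswaran and J. Seade, *Euler obstruction and defects of functions on singular varieties*, J. London Math. Soc. (2) **70** (2004), 59–76.

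[4] A. Dimca, *Singularities and Topology of Hypersurfaces*, Springer, 1992.

[5] N. Dutertre, *On the topology of non-isolated real singularities*, arXiv:1901.06161.

[6] W. Ebeling and S. M. Gusein-Zade, *Chern obstructions for collections of 1-forms on singular varieties*, arXiv:math/0503422.

[7] S. Evens and I. Mirković, *Characteristic cycles for the loop Grassmannian and nilpotent orbits*, Duke Math. J. **97** (1999), 109–126.

[8] T. Gaffney, *The multiplicity polar theorem and isolated singularities*, J. Algebraic Geom. **18** (2009), 547–574. Statement numbers refer to the arXiv version of September 2005.

[9] T. Gaffney and R. Gassler, *Segre numbers and hypersurface singularities*, J. Algebraic Geom. **8** (1999), 695–736.

[10] T. Gaffney and N. G. Grulha Jr., *The multiplicity polar theorem, collections of 1-forms and Chern numbers*, J. Singul. **7** (2013), 39–59.

[11] V. Ginsburg, *Characteristic varieties and vanishing cycles*, Invent. Math. **84** (1986), 327–402.

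[12] M. Kashiwara and P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[13] S. Kleiman and A. Thorup, *A geometric theory of the Buchsbaum–Rim multiplicity*, J. Algebra **167** (1994), 168–231.

[14] A. Knutson and E. Miller, *Gröbner geometry of Schubert polynomials*, Ann. of Math. **161** (2005), 1245–1318.

[15] Lê D. T., *La monodromie n'a pas de points fixes*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. **22** (1975), 409–427.

[16] Lê D. T. and B. Teissier, *Variétés polaires locales et classes de Chern des variétés singulières*, Ann. of Math. **114** (1981), 457–491.

[17] D. Massey, *Numerical invariants of perverse sheaves*, Duke Math. J. **73** (1994), 307–369.

[18] D. Massey, *Lê Cycles and Hypersurface Singularities*, Lecture Notes in Math. **1615**, Springer, 1995.

[19] D. Massey, *Hypercohomology of Milnor fibres*, Topology **35** (1996), 969–1003.

[20] D. Massey, *Numerical Control over Complex Analytic Singularities*, Mem. Amer. Math. Soc., no. 778, 2003.

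[21] D. Massey, *Singularities and enriched cycles*, Pacific J. Math. **215** (2004), 35–84.

[22] L. Maxim, J. I. Rodriguez and B. Wang, *A Morse theoretic approach to non-isolated singularities and applications to optimization*, arXiv:2002.00406.

[23] E. Miller and B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.

[24] P. Popescu-Pampu and D. Stepanov, *Local tropicalization*, Contemp. Math. **589** (2013), 253–316; arXiv:1204.6154.

[25] C. Sabbah, *Quelques remarques sur la géométrie des espaces conormaux*, Astérisque **130** (1985), 161–192.

[26] B. Teissier, *Variétés polaires I. Invariants polaires des singularités d'hypersurfaces*, Invent. Math. **40** (1977), 267–292.

[27] M. Tibăr, *Local linear Morsifications*, arXiv:2307.04773.

[28] M. Zach, *A generalization of Milnor's formula*, arXiv:2002.04009.
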